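\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\fin{\hfill\qed\medskip}

\begin{document}
\begin{center}
{\Large\bf The qKZ equation and preparation of\\[4pt]
Bethe states of the critical XXZ chain}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct deterministic quantum circuits which prepare Bethe states of
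the periodic XXZ chain with anisotropy $-1<\Delta<1$, and whose size is
polynomial in both the length of the chain and the number of magnons. For
$\Delta\leq0$ (algebraic, or outside a null set) they reach every state with
real Bethe roots. For $\Delta>0$ they reach the ground state and, below half
filling, almost all states with real roots whose quantum numbers avoid a
bounded number of extreme values. The circuits are products of qKZ operators.
The proof uses an adiabatic theorem in which the lowest eigenvalue of the
Gaudin matrix replaces the spectral gap.
\end{abstract}

\section{Introduction}

The Bethe ansatz describes an eigenvector of the periodic Hamiltonian
\begin{equation}\label{ham}
H=\sum_{j=1}^N\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}
+\Delta\,\sigma^z_j\sigma^z_{j+1}\right)
\end{equation}
with $M$ magnons by $M$ numbers, the Bethe roots. The vector itself has
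$\binom NM$ components, each a sum of $M!$ terms. For $\Delta=0$ these sums
are determinants, and the vector is prepared by a quantum circuit of
polynomial size (\cite{VCL}). For the interacting chain, an algorithm for real
solutions of the Bethe equations was given in \cite{VD}; its success
probability behaves like $1/M!$ for long chains (\cite{LON}). The
deterministic circuits of \cite{So} use gates on up to $M+1$ qubits, and those
of \cite{RN} use about $\binom NM$ gates. Adiabatic preparation was studied in
\cite{LPSC}. There the cost for the lowest state of each sector is estimated
by the thermodynamic Bethe ansatz, while excited states are treated rigorously
for free fermions and numerically for Richardson--Gaudin models.

It has remained a problem to use integrability to remove the exponential
dependence on $M$; see \cite{HN} for a recent formulation. The usual adiabatic
theorem is of no help for highly excited states, since the mean level spacing
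around them is exponentially small.

We address this problem for real Bethe roots in the critical regime
$-1<\Delta<1$, with $N$ even. Theorem \ref{main} gives circuits of
nearest-neighbour gates, without ancillas or measurements, whose size is
polynomial in $N$ and in the inverse accuracy, uniformly in $M$. For
$\Delta\leq0$ it applies to all states with real roots, under a Diophantine
condition which holds for all algebraic and for almost all $\Delta$. For
$\Delta>0$ it applies to the ground state, and to almost all states with real
roots in the sense of Corollary \ref{cor+}. In both cases exponentially many
states are covered. We do not treat non-real roots, nor the remaining real
solutions for $\Delta>0$. The degrees of our polynomials are large, and we have
not tried to lower them.

The circuit starts from a chain whose inhomogeneities are far apart. There the
coproduct property of the weight function (\cite{TV1,EKP}) turns a Bethe vector
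into a product of small blocks. The inhomogeneities are then moved to zero by
the operators of the quantized Knizhnik--Zamolodchikov (qKZ) equation
(\cite{FR}), which are unitary for a real step $\kappa$. For fixed $N$, Bethe
vectors are known to be the leading terms of asymptotic solutions as
$\kappa\to0$ (\cite{RV,TV2}). We have to show that an inverse polynomial
$\kappa$ is already small enough. Direct estimates lose a factor $e^{CN^2}$. We
remove it by proving that the normalized asymptotic solution has norm one to
all orders, and by applying Markov's inequality to a long truncation of it.
Markov's inequality is used in a similar way for random matrices in
\cite{CGTV}.

Section 2 contains this argument for a general unitary difference equation. In
Section 3 we recall the Bethe equations and the weight function. In Section 4
we construct the asymptotic solution, compute its norm and deduce the adiabatic
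theorem. Section 5 gives lower bounds for the Gaudin matrix, and the circuits
are assembled in Section 6.

\section{Formal solutions of unitary difference equations}

\subsection{Series of norm one}

Let $\cH$ be a finite dimensional Hilbert space. For nonzero vectors we set
$$
\dist(v,w)=\min_{|\omega|=1}\bigl\|\,v/\|v\|-\omega w/\|w\|\,\bigr\|.
$$
For $\varphi=\sum_k\varphi_k\kappa^k\in\cH[[\kappa]]$ we set
$\<\varphi,\varphi\>=\sum_{k,l}\<\varphi_k,\varphi_l\>\kappa^{k+l}$ and
$\varphi^{[n]}=\sum_{k\leq n}\varphi_k\kappa^k$. In this section $B\geq1$ and
$r>0$ are real numbers, and $n\geq1$ is an integer with $2^n\geq B$.

\begin{lemma}\label{markov}
Assume that $\<\varphi,\varphi\>=1$ and $\|\varphi_k\|\leq Br^{-k}$ for
$k\leq n$. Then for real $\kappa$ with $|\kappa|\leq r/8$,
$$
\|\varphi^{[n]}(\kappa)-\varphi_0\|\leq16n^2|\kappa|/r .
$$
\end{lemma}

{\em Proof.} The polynomial $\|\varphi^{[n]}(\kappa)\|^2-1$ has no terms of
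degree $\leq n$. On $[-r/8,r/8]$ it is therefore at most
$B^2\sum_{k>n}(k+1)8^{-k}\leq B^24^{-n}\leq1$, so $\|\varphi^{[n]}\|\leq2$
there. Markov's inequality says that a real polynomial $P$ of degree $\leq n$
satisfies $\max|P'|\leq n^2a^{-1}\max|P|$ on $[-a,a]$. Apply it to
$\operatorname{Re}\<v,\varphi^{[n]}(\kappa)\>$ for all unit vectors $v$. \fin

The point is that one can take $n$ of the order of $\log B$.

\subsection{Transport along a path}

Let $\Sigma\subset\RR^N$ be a segment, and let $\Omega\subset\CC^N$ be its open
$r$-neighbourhood for the maximum norm. Denote by $e_j$ the coordinate vectors.
Suppose that we are given the following data.

\begin{itemize}
\item[(H1)] Operators $U_j(\theta,\kappa)$ on $\cH$, for $1\leq j\leq N$ and
$\theta\in\RR^N$. They are holomorphic and of norm $\leq B$ for $|\kappa|<r$,
and unitary for real $\kappa$.

\item[(H2)] Holomorphic maps $\cA:\Omega\to\CC$ and $\varphi_k:\Omega\to\cH$,
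$k\geq0$. The function $\cA$ is real at real points,
$|\partial_j\cA|\leq\log B$, and $\|\varphi_k\|\leq Br^{-k}$ for $k\leq n$.

\item[(H3)] At real points of $\Omega$, the series
$\varphi=\sum\varphi_k\kappa^k$ satisfies $\<\varphi,\varphi\>=1$ and, as an
identity in $\cH[[\kappa]]$,
\begin{equation}\label{formal}
e^{i(\cA(\theta+\kappa e_j)-\cA(\theta))/\kappa}\,
\varphi(\theta+\kappa e_j,\kappa)=U_j(\theta,\kappa)\varphi(\theta,\kappa).
\end{equation}
\end{itemize}

A {\it $\kappa$-path} is a sequence $\theta^0,\ldots,\theta^T\in\RR^N$ with
$\theta^{s+1}=\theta^s+\kappa e_{j_s}$. Its {\it transport operator} is
$U=U_{j_{T-1}}(\theta^{T-1},\kappa)\cdots U_{j_0}(\theta^0,\kappa)$.

\begin{theorem}\label{abstract}
Let $0<\kappa\leq r/8$. For a $\kappa$-path which stays within distance $r/4$
of $\Sigma$,
$$
\dist\bigl(U\varphi_0(\theta^0),\varphi_0(\theta^T)\bigr)
\leq32n^2\kappa/r+64T\kappa^2/r^2 .
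$$
\end{theorem}

{\em Proof.} Fix a point $\theta$ of the path. Replace $\varphi$ by
$\varphi^{[n]}$ in (\ref{formal}), and regard the difference of the two sides
as a function of a complex variable $\kappa$. For $|\kappa|\leq r/2$ it is
holomorphic and bounded by $4B^2$, and it vanishes to order $n+1$ at $0$. By
the Schwarz lemma, for $|\kappa|\leq r/8$ its norm is at most
$4B^2(2|\kappa|/r)^{n+1}\leq64|\kappa|^2/r^2$. By unitarity these errors add
along the path. Thus $U\varphi^{[n]}(\theta^0,\kappa)$ and
$\varphi^{[n]}(\theta^T,\kappa)$ agree, up to a phase, within
$64T\kappa^2/r^2$. It remains to apply Lemma \ref{markov} at both ends. \fin

\section{The XXZ chain}

From now on $\Delta=\cos\gamma$, where $\gamma\in(0,\pi)$ is fixed, and
$\eta=i\gamma$. The number $N$ is even, $1\leq M\leq N/2$, and
$\cH=(\CC^2)^{\otimes N}$. The letters $c,C$ denote positive constants
depending only on $\gamma$, which may change from line to line.

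\subsection{Bethe equations}

For $l=1,2$ set
$$
k_l(u)=\frac{\sin l\gamma}{\pi(\cosh2u-\cos l\gamma)},\qquad
K_l(u)=\int_0^uk_l,\qquad V_l(u)=\int_0^uK_l .
$$
The integral of $k_l$ over $\RR$ is $m_l=1-l\gamma/\pi$, so that $1+m_2=2m_1$.
We have $k_1>0$, and $k_2$ has the sign of $\Delta$. We also set
\begin{equation}\label{pS}
p(u)=\frac{\sinh(u-\eta/2)}{\sinh(u+\eta/2)}=-e^{2\pi iK_1(u)},\quad
S(u)=\frac{\sinh(u+\eta)}{\sinh(u-\eta)}=-e^{-2\pi iK_2(u)} .
\end{equation}
The functions $K_l$, $p$, $S$ and $1/\sinh(u+\eta/2)$ are holomorphic and
bounded in a strip $|\operatorname{Im}u|\leq c$.

Let $\theta=(\theta_1,\ldots,\theta_N)$ be the inhomogeneities; the chain
(\ref{ham}) corresponds to $\theta=0$. Let $I=(I_1<\ldots<I_M)$ be a sequence
of {\it quantum numbers} in $\ZZ+\frac{M+1}2$. The Bethe equations for
$t=(t_1,\ldots,t_M)$ are
\begin{equation}\label{bethe}
z(t_a)=I_a,\qquad\text{where}\quad
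z(u)=\sum_jK_1(u-\theta_j)-\sum_bK_2(u-t_b).
\end{equation}
They are the logarithmic form of
\begin{equation}\label{mult}
\prod_jp(t_a-\theta_j)\prod_{b\neq a}S(t_a-t_b)=1 .
\end{equation}
The solutions of (\ref{bethe}) are the critical points of the Yang--Yang
function
$$
Y(t,\theta)=\sum_{a,j}V_1(t_a-\theta_j)-\sum_{a<b}V_2(t_a-t_b)-\sum_aI_at_a .
$$
Its Hessian in $t$ is the {\it Gaudin matrix}
$G_{ab}=\delta_{ab}z'(t_a)+k_2(t_a-t_b)$. A real solution is {\it ordered} if
$t_1<\ldots<t_M$.

Define numbers $y_a$ by
\begin{equation}\label{ya}
m_1\bigl(y_a-\tfrac N2\bigr)=I_a+m_2\bigl(a-\tfrac{M+1}2\bigr).
\end{equation}
Then $y_{a+1}-y_a\geq2$. We call $I$ {\it admissible} if $y_1>0$ and $y_M<N$.
With $T(u)=\int_u^\infty k_2$, equations (\ref{bethe}) take the form
\begin{equation}\label{bethe2}
m_1y_a-\sum_j\int_{-\infty}^{t_a-\theta_j}k_1
=\sum_{b<a}T(t_a-t_b)-\sum_{b>a}T(t_b-t_a).
\end{equation}
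The following lemma goes back to \cite{YY}.

\begin{lemma}\label{exist}
Let $\theta$ be real. For each admissible $I$ there is an ordered solution of
(\ref{bethe}). If $\Delta\leq0$, every real solution $t_1<\ldots<t_M$ of
(\ref{mult}) solves (\ref{bethe}) for an admissible $I$.
\end{lemma}

{\em Proof.} On the cone $t_1\leq\ldots\leq t_M$, the function $Y$ differs by a
bounded amount from $m_1\sum_a(\frac N2|t_a|-(y_a-\frac N2)t_a)$, so it has a
minimum. If $t_a=\ldots=t_b$, $a<b$, were a maximal group of equal coordinates
of a minimum point, we would have $\partial_aY\leq0\leq\partial_bY$. But
$\partial_aY-\partial_bY=I_b-I_a>0$. So the minimum is an interior point.

If $\Delta\leq0$, then $z$ is strictly increasing, and so are the numbers
$I_a=z(t_a)$. As $T\leq0$, (\ref{bethe2}) gives $y_1>0$ and $y_M<N$. \fin

\subsection{The weight function}

The standard basis of $\cH$ is labelled by subsets of $\{1,\ldots,N\}$. The
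weight function $W(t,\theta)\in\cH$ is supported on the subsets
$X=\{x_1<\ldots<x_M\}$, and has components
\begin{equation}\label{W}
W_X=\sum_{\sigma\in\mathfrak S_M}\
\prod_{\substack{a<b\\ \sigma(a)>\sigma(b)}}S(t_{\sigma(b)}-t_{\sigma(a)})\
\prod_{a=1}^M\phi_{x_a}(t_{\sigma(a)},\theta),
\end{equation}
where
$$
\phi_x(u,\theta)=\frac1{\sinh(u-\theta_x+\eta/2)}\prod_{j<x}p(u-\theta_j).
$$
For $\theta=0$ this is the coordinate Bethe wave function. If it is nonzero and
(\ref{mult}) holds, it is an eigenvector of $H$ (\cite{YY}). Each term of
(\ref{W}) has at most $N^2$ bounded factors. Hence $\|W\|\leq e^{CN^2}$
whenever all variables have imaginary parts of size at most $c$.

We need the following limiting form of the coproduct property.

\begin{lemma}\label{factor}
Split $\{1,\ldots,N\}$ and $\{1,\ldots,M\}$ into consecutive, possibly empty,
intervals $\Lambda_0,\Lambda_1,\ldots$ and $J_0,J_1,\ldots$ Let $D\geq1$.
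Assume that $\theta_j$ for $j\in\Lambda_k$ and $t_a$ for $a\in J_k$ have real
parts within $D/4$ of $kD$, and imaginary parts of size at most $c$. Let
$W^{(k)}$ be the weight function of these variables (the vacuum vector if
$J_k=\emptyset$). Then
$$
\Bigl\|W-\omega\bigotimes_kW^{(k)}\Bigr\|\leq e^{CN^2-D/2},
$$
where $|\omega|=1$ and $\omega$ depends only on the sizes of the intervals.
\end{lemma}

{\em Proof.} A term of (\ref{W}) which places some $t_a$, $a\in J_k$, at a site
$x\notin\Lambda_k$ contains the factor
$1/\sinh(t_a-\theta_x+\eta/2)=O(e^{-D/2})$. The other terms have no inversions
between different $J_k$. They differ from the terms of the tensor product by
the factors $p(t_a-\theta_j)=e^{-\eta}+O(e^{-D})$, where $a\in J_k$ and
$j\in\Lambda_l$ with $l<k$. \fin

\subsection{The qKZ operators}

Let $\check R(u)$ be the operator on $\CC^2\otimes\CC^2$ which fixes $|00\>$
and $|11\>$, and acts on the span of $|10\>,|01\>$ by
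$$
\frac1{\sinh(u+\eta)}
\begin{pmatrix}\sinh\eta&\sinh u\\ \sinh u&\sinh\eta\end{pmatrix}.
$$
It is unitary for real $u$. We write $\check R_j(u)$ for its action on the
sites $j,j+1$, and $s_j$ for the transposition of $\theta_j,\theta_{j+1}$.

\begin{lemma}\label{exchange}
$W(t,s_j\theta)=\check R_j(\theta_j-\theta_{j+1})W(t,\theta)$.
\end{lemma}

{\em Proof.} For $x\neq j,j+1$ the function $\phi_x$ is invariant under $s_j$.
This settles the case where $X$ contains neither site. If it contains one of
them, use the identities
\begin{align*}
\sinh(u+\eta)\sinh v&=\sinh\eta\sinh(v+u)+\sinh u\sinh(v-\eta),\\
\sinh(u+\eta)\sinh(v+u-\eta)&=\sinh u\sinh(v+u)+\sinh\eta\sinh(v-\eta)
\end{align*}
with $u=\theta_j-\theta_{j+1}$ and $v=t_a-\theta_j+\eta/2$. If it contains
both, note that $s_j$ changes $\phi_j(t_a)\phi_{j+1}(t_b)$ by
$\sinh(t_a-t_b+\eta)$ times a function symmetric in $t_a,t_b$. These changes
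cancel in pairs, because $\sinh(u+\eta)+S(u)\sinh(\eta-u)=0$. \fin

Let $\mathsf C$ be the cyclic shift, which takes the basis vector $X$ to $X+1$
modulo $N$. The qKZ operators are
\begin{equation}\label{Uj}
\begin{split}
U_j(\theta,\kappa)=(-1)^M\,
&\check R_{j-1}(\theta_j+\kappa-\theta_{j-1})\cdots
\check R_1(\theta_j+\kappa-\theta_1)\\
&\times\mathsf C\,\check R_{N-1}(\theta_j-\theta_N)\cdots
\check R_j(\theta_j-\theta_{j+1}).
\end{split}
\end{equation}
For real $\theta,\kappa$, each of them is a product of $2(N-1)$
nearest-neighbour gates.

\section{Asymptotic solutions of the qKZ equation}

\subsection{Construction}

The construction follows \cite{TV2}. Let $t=t(\theta)$ be a local branch of
real solutions of (\ref{bethe}) with $G>0$, and set
$\cA(\theta)=2\pi Y(t(\theta),\theta)$.

Write $x/(e^x-1)=\sum_k\beta_kx^k$; then $|\beta_k|\leq1$. The series
$V_l^\kappa=\sum_k\beta_k\kappa^kV_l^{(k)}$ satisfies
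\begin{equation}\label{diff}
V_l^\kappa(u+\kappa)-V_l^\kappa(u)=\kappa K_l(u).
\end{equation}
Let $Y^\kappa=Y+\kappa Y_1+\kappa^2Y_2+\ldots$ be obtained from $Y$ by
replacing $V_l$ with $V_l^\kappa$. For $\xi\in\CC^M$ and $\kappa=h^2$, set
$$
\cE(h,\xi)=h^{-2}\bigl(Y^\kappa(t+h\xi)-Y(t)-h\,\xi\cdot\nabla Y(t)\bigr)
-\tfrac12\,\xi\cdot G\xi-Y_1(t).
$$
This is a power series in $h$ without constant term. Expand
$$
e^{2\pi i\cE(h,\xi)}W(t+h\xi,\theta)=\sum_kF_k(\xi)h^k .
$$
Each $F_k$ is a polynomial of degree at most $3k$. We define
\begin{equation}\label{psi}
\begin{split}
\chi_k&=\exp\Bigl(\frac i{4\pi}\sum_{a,b}(G^{-1})_{ab}\,
\partial_{\xi_a}\partial_{\xi_b}\Bigr)F_{2k}\Big|_{\xi=0},\\
\psi(\theta,\kappa)&=e^{2\pi iY_1}(\det G)^{-1/2}\sum_k\chi_k\kappa^k ,
\end{split}
\end{equation}
where the second line is evaluated at $t=t(\theta)$. Note that $\chi_0=W$.

\begin{proposition}\label{qkz}
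The series $\psi$ satisfies (\ref{formal}) with the operators (\ref{Uj}).
\end{proposition}

{\em Proof.} By Borel's lemma, we may realize $V_l^\kappa(u)$ as smooth real
functions of $(u,\kappa)$. All identities below hold modulo
$O(\kappa^\infty)$. Let $\varpi(t)$ be a smooth cutoff, equal to $1$ near the
given critical point, whose support contains no other critical point. Set
$\Phi=e^{2\pi iY^\kappa/\kappa}$ and
$$
\Psi(\theta)=\int_{\RR^M}\varpi(t)\Phi(t,\theta)W(t,\theta)\,dt .
$$
By the stationary phase formula (\cite{Ho}, Section 7.7), $\Psi$ has the
asymptotic expansion $e^{i\pi M/4}\kappa^{M/2}e^{i\cA/\kappa}\psi$ as
$\kappa\downarrow0$, locally uniformly in $\theta$. So it is enough to prove
that $\Psi(\theta+\kappa e_j)=U_j\Psi(\theta)$. Since $\Phi$ is symmetric in
$\theta$, Lemma \ref{exchange} reduces this to
\begin{equation}\label{cyc}
\Psi(\theta')=(-1)^M\mathsf C\Psi(\theta),\qquad
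\theta'=(\theta_N+\kappa,\theta_1,\ldots,\theta_{N-1}).
\end{equation}

From (\ref{pS}), (\ref{diff}) and $e^{2\pi iI_a}=(-1)^{M+1}$ we get
\begin{align*}
\frac{\Phi(t,\theta')}{\Phi(t,\theta)}&=
(-1)^M\prod_ap(t_a-\theta_N-\kappa)^{-1},\\
\frac{\Phi(t+\kappa e_a,\theta)}{\Phi(t,\theta)}&=
\prod_jp(t_a-\theta_j)\prod_{b>a}S(t_a-t_b)\prod_{b<a}S(t_b-t_a-\kappa)^{-1}.
\end{align*}
On the other hand,
\begin{align*}
\phi_{x+1}(u,\theta')&=p(u-\theta_N-\kappa)\phi_x(u,\theta)\qquad(x<N),\\
\phi_N(u,\theta)&=\phi_1(u+\kappa,\theta')\prod_{j<N}p(u-\theta_j).
\end{align*}
If $N\notin X$, it follows that
$(\Phi W_{X+1})(t,\theta')=(-1)^M(\Phi W_X)(t,\theta)$. If $N\in X$, take the
term of $\Phi W_X$ labelled by $\sigma$, and put $a=\sigma(M)$. The same
formulas show that its value at $(t,\theta)$ is $(-1)^M$ times the value at
$(t+\kappa e_a,\theta')$ of the term of $\Phi W_{X+1}$ labelled by
$(a,\sigma(1),\ldots,\sigma(M-1))$. Shifting $t_a$ in the integral changes the
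cutoff only where $\nabla Y\neq0$, which contributes $O(\kappa^\infty)$. This
proves (\ref{cyc}). \fin

\subsection{The norm}

Let $\cN(\kappa)$ be the series $\<\psi,\psi\>$ for $N=2$, $M=1$, $\theta=0$,
$t=0$. It depends only on $\gamma$, and its constant term is $2\pi/\sin\gamma$.

\begin{proposition}\label{norm}
For every real solution of (\ref{bethe}) with $G>0$ we have
$\<\psi,\psi\>=\cN^M$. In particular,
\begin{equation}\label{gaudin}
\|W\|^2=(2\pi/\sin\gamma)^M\det G .
\end{equation}
\end{proposition}

Identity (\ref{gaudin}) is the Gaudin--Korepin formula (\cite{K}); its
connection with asymptotic solutions was found in \cite{RV,TV2}. We need all
the higher orders as well.

\medskip
{\em Proof.} Write $\<\psi,\psi\>=\sum\cM_k\kappa^k$. By Proposition \ref{qkz}
and unitarity, this series is invariant under
$\theta\mapsto\theta+\kappa e_j$. By induction on $k$, each $\cM_k$ is constant
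along the branch $t(\theta)$.

We show that the constant is the same for all branches and all $I$. The
coefficients of $\cE$ involve only $k_1,k_2$ and their derivatives. Hence
$\chi_k$ is defined for independent $t,\theta$, does not involve $I$, and is a
rational function of the $e^{t_a},e^{\theta_j}$. Therefore
$\cM_k=(\det G)^{-1}\sum_l\<\chi_l,\chi_{k-l}\>$ extends from real arguments to
a rational function, regular at the real points where $\det G\neq0$. It is
symmetric in $\theta$ by Lemma \ref{exchange}. It is $i\pi$-periodic in each
$\theta_j$, since this shift only changes the signs of some components $W_X$.
So $\cM_k$ is a rational function of the $e^{t_a}$ and of the coefficients of
$P(w)=\prod_j(w-e^{2\theta_j})$.

In these variables, (\ref{mult}) reads
$$
e^{N\eta}P(e^{2t_a-\eta})\prod_{b\neq a}S(t_a-t_b)=P(e^{2t_a+\eta}).
$$
Let $\cX$ be the variety of solutions for which the $2M$ numbers
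$e^{2t_a\pm\eta}$ are distinct. It contains all real solutions with distinct
$t_a$. A monic polynomial of degree $N\geq2M$ can take arbitrary values at $2M$
distinct points. So for fixed $t$ we have $M$ independent affine equations for
$P$, and $\cX$ is an affine bundle over a Zariski open subset of
$(\CC^\times)^M$. Thus $\cX$ is irreducible. Near a point where $G>0$ it
coincides with the complexified branch $t(\theta)$. Hence $\cM_k$ is constant
on $\cX$.

To find the constant, put two inhomogeneities at each of the points
$D,2D,\ldots,MD$, and $N/2-M$ of them at each of $0$ and $(M+1)D$. Take
$I_a=a-\frac{M+1}2$ and $t_a=aD+u_a$. Since $2m_1-m_2=1$, equations
(\ref{bethe}) converge as $D\to\infty$ to $2K_1(u_a)=0$, locally uniformly with
all derivatives. For large $D$ they have a real solution, with $u_a\to0$ and
$G\to2k_1(0)\cdot\mathrm{Id}$. The series $\cE$ converges coefficientwise to a
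sum of $M$ copies of the series for $N=2$, $M=1$. By Lemma \ref{factor} and
Cauchy's estimates, $W$ converges with all its derivatives in $t$ to the
corresponding tensor product, up to a constant phase. So (\ref{psi}) factorizes
in the limit, and $\<\psi,\psi\>\to\cN^M$. \fin

\subsection{The adiabatic theorem}

Let $v\in\{0,\ldots,N\}^N$, and let $D$ and $1/\kappa$ be positive integers.
Join $0$ to $Dv$ by a $\kappa$-path which passes through the points
$\kappa v,2\kappa v,\ldots$ It has at most $DN^2/\kappa$ steps, and stays
within distance $N\kappa$ of the segment $\Sigma=[0,Dv]$. Let $U$ be its
transport operator.

\begin{theorem}\label{adiabatic}
Let $t(\theta)$ be a continuous family of real solutions of (\ref{bethe}) along
$\Sigma$, such that $G\geq1/\Gamma$, where $\Gamma\geq1$. Then
$$
\dist\bigl(UW(t(0),0),\,W(t(Dv),Dv)\bigr)\leq CD(N\Gamma)^{34}\kappa .
$$
\end{theorem}

{\em Proof.} We check (H1)--(H3) for $\varphi=\cN^{-M/2}\psi$, with
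$$
B=e^{CN^2}\Gamma^N,\qquad n=\lceil\log_2B\rceil,\qquad
r=c\,n^{-5}N^{-6}\Gamma^{-3}.
$$
The constants below do not depend on $n$, so these choices are not circular.
Hypothesis (H1) is clear.

If all variables move by at most $d\leq c$, then $G$ changes by at most $CNd$
in operator norm. Let $\theta^*\in\Sigma$, let $t^*,G^*$ be the corresponding
solution and Gaudin matrix, and let
$|\theta-\theta^*|_\infty\leq cN^{-3}\Gamma^{-2}$. Then
$t\mapsto t-(G^*)^{-1}\nabla Y(t,\theta)$ is a contraction of the complex
Euclidean ball of radius $c/(N\Gamma)$ around $t^*$. So $t(\theta)$ extends
holomorphically to $\Omega$, with $\|G^{-1}\|\leq2\Gamma$. At real points it is
real and $G>0$. Thus (H3) follows from Propositions \ref{qkz} and \ref{norm}.
Also $|\partial_j\cA|=2\pi|\sum_aK_1(t_a-\theta_j)|\leq CN$.

It remains to bound $\varphi_k$ on $\Omega$ for $k\leq n$. The terms $Y_l$ with
$l>n+1$ do not affect $F_{2k}$, so we drop them. Cauchy's estimates give
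$|Y_l|\leq N^2C^l\,l!$ for $l\geq1$. For $|h|\leq c/n$ and $|\xi_a|\leq1$, the
cubic Taylor remainder of $Y$ is at most $CN^2|h|^3$, and therefore
$|\cE|\leq CN^2$. It follows that
$$
\|F_{2k}(\xi)\|\leq e^{CN^2}(Cn)^{2k}\qquad\text{for}\quad|\xi_a|\leq1 .
$$
A derivative of order $2l$ of $F_{2k}$ at $0$ is at most $(2l)!$ times this
bound, and only $l\leq3k$ contributes to (\ref{psi}). Hence
$$
\|\chi_k\|\leq e^{CN^2}(Cn)^{2k}\sum_{l\leq3k}\frac{(2l)!}{l!}(N^2\Gamma)^l
\leq e^{CN^2}\bigl(Cn^5N^6\Gamma^3\bigr)^k .
$$
The scalar factor in $\psi$ is at most $e^{CN^2}\Gamma^N$.

For $N=2$ these estimates show that $\cN^{[n]}$ differs from $2\pi/\sin\gamma$
by at most $1$ when $|\kappa|\leq cn^{-5}$. So $(\cN^{[n]})^{-M/2}\psi^{[n]}$
is holomorphic and bounded by $B$ for $|\kappa|\leq r$. Its Taylor coefficients
of order $k\leq n$ are the $\varphi_k$, which proves (H2).

We have $n\leq CN^2\Gamma$ and $1/r\leq CN^{16}\Gamma^8$. If
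$\kappa\leq r/(8N)$, the claim follows from Theorem \ref{abstract}. Otherwise
its right hand side exceeds $2$ for a suitable $C$. \fin

\section{Lower bounds for the Gaudin matrix}

\subsection{Stable solutions and cuts}

In this section $\theta$ is real and $I$ is admissible. Set
$f(u)=\sum_jk_1(u-\theta_j)$. For $\Gamma\geq1$, we call an ordered solution
{\it $\Gamma$-stable} if $f(t_a)\geq1/\Gamma$ and $z'(t_a)\geq1/\Gamma$ for all
$a$. We will use the Fourier transforms
\begin{equation}\label{fourier}
\widehat k_l(\omega)=\frac{\sinh((\pi-l\gamma)\omega/2)}{\sinh(\pi\omega/2)} .
\end{equation}

\begin{lemma}\label{stable}
For a $\Gamma$-stable solution, $G\geq1/\Gamma$, and each $t_a$ is within
distance $C\log(N\Gamma)$ of some $\theta_j$.
\end{lemma}

{\em Proof.} If $\Delta\leq0$, use $k_2\leq0$ and
$$
\xi\cdot G\xi=\sum_af(t_a)\xi_a^2-\sum_{a<b}k_2(t_a-t_b)(\xi_a-\xi_b)^2 .
$$
If $\Delta>0$, the matrix $(k_2(t_a-t_b))$ is positive semidefinite by
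(\ref{fourier}). The second claim follows from $k_1(u)\leq Ce^{-2|u|}$. \fin

Let $0<L\leq\min(y_1,N-y_M)$. An integer $n\in[0,N]$ is an {\it $L$-cut} if
$|n-y_a|\geq L$ for all $a$. In particular $0$ and $N$ are $L$-cuts. The sites
$n<j\leq n'$ between two consecutive cuts form an {\it $L$-block}. We say that
$\theta$ is {\it $L$-adapted} if it is nondecreasing and constant on each
$L$-block. In this case $\#\{j:\theta_j\leq u\}$ is an $L$-cut for every real
$u$.

\subsection{The case $\Delta\leq0$}

Set
\begin{equation}\label{delta}
\delta=\min\bigl(y_1,\ N-y_M,\ \tfrac12\bigr).
\end{equation}
Since $y_{a+1}-y_a\geq2$, one of any two consecutive integers in $[0,N]$ is a
$\delta$-cut. So a $\delta$-block has at most two sites.

\begin{proposition}\label{neg}
Let $\Delta\leq0$ and let $\theta$ be $\delta$-adapted. Then every ordered
solution is $(N/\delta)^C$-stable.
\end{proposition}

{\em Proof.} We have $z'\geq f$ and $k_1(u)\geq ce^{-2|u|}$. So it suffices to
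show that each $t_a$ is within $C\log(N/\delta)$ of some $\theta_j$. Let
$n=\#\{j:\theta_j\leq t_a\}$. Suppose that $y_a\geq n+\delta$, so that $n<N$.
We bound $\theta_{n+1}-t_a$; if $y_a\leq n-\delta$, the reflected argument
bounds $t_a-\theta_n$.

Choose $u_0=\theta_{n+1}-C\log(N/\delta)$ so that
$\sum_j\int_{-\infty}^{u-\theta_j}k_1\leq m_1(n+\delta/2)$ for $u\leq u_0$. We
may assume that $t_a<u_0$. For $u\in[t_a,u_0]$, let $t_b$ be the last root not
exceeding $u$, and set
$$
A(u)=b-a+\delta/2,\qquad E(u)=\sum_{b'>b}e^{-2(t_{b'}-u)} .
$$
Since $-Ce^{-2x}\leq T(x)\leq0$, equation (\ref{bethe2}) for $t_b$ gives
$$
m_1A(u)\leq m_1(y_b-n-\delta/2)\leq\sum_{b'>b}|T(t_{b'}-t_b)|\leq CE(u).
$$
The function $A+E$ is continuous, because the jumps of $A$ and $E$ cancel.
Between the roots its derivative is $2E\geq c(A+E)$. Its values lie in
$[\delta/2,N]$. Hence $u_0-t_a\leq C\log(N/\delta)$. \fin

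\subsection{The case $\Delta>0$}

Now $f\geq z'$, so we only have to bound $z'(t_a)$. Define even functions $s,g$
by
$$
\widehat s(\omega)=\frac1{2\cosh(\gamma\omega/2)},\qquad
\widehat g(\omega)=
\frac{\sinh((\pi-2\gamma)\omega/2)}{\sinh((\pi-\gamma)\omega/2)},
$$
and put $\rho=s*g$. We have $s(u)=1/(2\gamma\cosh(\pi u/\gamma))$, and $g$ is a
rescaled kernel of the same form as $k_1$. Both are positive and comparable to
exponentials $e^{-c|u|}$. Consequently
\begin{equation}\label{tails}
\int_{|u|}^\infty s\leq Cs(u),\qquad\int_{|u|}^\infty\rho\leq C\rho(u),
\qquad\rho'\in L^1 .
\end{equation}
By (\ref{fourier}), $k_2=k_1*g$, $k_1=s+s*k_2$ and $k_2=\rho+\rho*k_2$. Finally
$\int g=m_2/m_1<1$, and $\lambda:=\int\rho=m_2/(2m_1)<1/2$.

\begin{proposition}\label{pos}
Let $\Delta>0$. There is an integer $L=L(\gamma)$ with the following property.
If $y_1\geq L$, $y_M\leq N-L$ and $\theta$ is $L$-adapted, then every ordered
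solution is $1$-stable.
\end{proposition}

{\em Proof.} We pass from roots to holes, as in \cite{DV}. Let $\nu$ and $\mu$
be the counting measures of the $\theta_j$ and of the $t_a$, and let
$\zeta=z'(u)du-\mu$. The equation $z'=k_1*\nu-k_2*\mu$ is equivalent to
\begin{equation}\label{holes}
z'=s*\nu+\rho*\zeta .
\end{equation}

We first show that $\zeta$ is positive up to a bounded error. Let
$d=\sup_{u\leq u'}(z(u)-z(u'))$; it is finite, since $z$ is bounded. As
$z(t_{a+1})-z(t_a)\geq1$, we have $\zeta(J)\geq-1-2d$ for every interval $J$.
Integrating (\ref{holes}) over $[u,u']$, we get $d\leq\lambda(1+2d)$. Hence
$1+2d\leq(1-2\lambda)^{-1}$. Comparing the distribution function of $\zeta$
with its running supremum, we can write $\zeta=\zeta_+-w'$, where $\zeta_+$ is
a positive measure and $0\leq w\leq(1-2\lambda)^{-1}$. By (\ref{tails}) and
(\ref{holes}),
\begin{equation}\label{zplus}
s*\nu+\rho*\zeta_+\leq z'+C .
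\end{equation}

The limits of $z$ at $\pm\infty$ are opposite. So $z$ is obtained from the
right hand side of (\ref{holes}) by replacing $s$ and $\rho$ with their odd
primitives. Write these as $\frac14\sgn-\tilde s$ and
$\frac\lambda2\sgn-\tilde\rho$. By (\ref{tails}), $|\tilde s|\leq Cs$ and
$|\tilde\rho|\leq C\rho$. Since $\tilde\rho$ has bounded variation,
$|\tilde\rho*w'|\leq C$ away from the roots. Thus, away from the roots,
$$
\Bigl|z-\tfrac14\sgn*\,\nu-\tfrac\lambda2\sgn*\,\zeta\Bigr|
\leq C\bigl(1+s*\nu+\rho*\zeta_+\bigr).
$$
Let $u\downarrow t_a$ and $n=\#\{j:\theta_j\leq t_a\}$. Then
$\frac12\sgn*\,\nu\to n-\frac N2$ and
$\frac12\sgn*\,\zeta\to I_a-a+\frac M2$. Since $1-\lambda=1/(2m_1)$, formula
(\ref{ya}) shows that the left hand side tends to $\frac12|y_a-n+\lambda|$.
Together with (\ref{zplus}), this gives $|y_a-n|\leq C_1z'(t_a)+C_2$, where
$C_1,C_2>0$ depend only on $\gamma$. As $n$ is an $L$-cut, any $L\geq C_1+C_2$
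will do. \fin

\subsection{The half-filled state}

For $M=N/2$ and $I_a=a-\frac{M+1}2$ we have $y_a=2a-1$. The $\frac12$-blocks
are then the pairs $\{2a-1,2a\}$. We treat this case by a partial fraction
expansion of the kind used in \cite{PS}.

\begin{proposition}\label{half}
Let $\Delta>0$, $M=N/2$, $I_a=a-\frac{M+1}2$, and let $\theta$ be
$\frac12$-adapted. Then every ordered solution satisfies $z'(t_a)\geq k_1(0)$,
so it is $C$-stable.
\end{proposition}

{\em Proof.} The function
$$
F(u)=\frac{\prod_j\sinh(u-\theta_j)}
{\prod_b\sinh(u-t_b+\eta/2)\sinh(u-t_b-\eta/2)}
$$
is $i\pi$-periodic. It is nonnegative on $\RR$, because the $\theta_j$ come in
equal pairs. Its limits at $\pm\infty$ are positive and mutually inverse. By
(\ref{pS}),
\begin{equation}\label{ratio}
F(u-\eta/2)=-e^{2\pi i(z(u)-I_a)}F(u+\eta/2),
\end{equation}
so its residues at $t_a\pm\eta/2$ are opposite. Since
$2\pi ik_1(u)=\coth(u-\eta/2)-\coth(u+\eta/2)$, Liouville's theorem gives
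\begin{equation}\label{fractions}
F(u)=1-\sum_bc_bk_1(u-t_b),
\end{equation}
where
$$
c_a=\frac{-2\pi i\prod_j\sinh(t_a-\theta_j+\eta/2)}
{\prod_b\sinh(t_a-t_b+\eta)\prod_{b\neq a}\sinh(t_a-t_b)} .
$$
For real $u$, the phase of $\sinh(u+l\eta/2)$ is $ie^{-i\pi K_l(u)}$. So the
phase of $c_a$ is $-i\cdot i^{N-M}e^{-i\pi I_a}(-1)^{M-a}=1$. Thus all $c_a$
are positive, and $F(t_a)\geq0$ gives $c_a\leq1/k_1(0)$.

Now compute the limit of $F(u+\eta/2)+F(u-\eta/2)$ as $u\to t_a$ in two ways.
By (\ref{ratio}) it equals $c_az'(t_a)$. By (\ref{fractions}) and the identity
$k_1(u+\eta/2)+k_1(u-\eta/2)=k_2(u)$, it equals
$$
2-\sum_bc_bk_2(t_a-t_b)=2-\bigl(g*(1-F)\bigr)(t_a)\geq2-\int g\geq1 .
$$
Hence $z'(t_a)\geq1/c_a\geq k_1(0)$. \fin

\section{Preparation of Bethe states}

\subsection{Main theorem}

A {\it circuit} is a product of unitary gates, each acting on two neighbouring
sites of $\cH$. Its size is the number of gates. It {\it prepares} a vector $w$
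with accuracy $\eps$ if it takes $|0\ldots0\>$ to a vector $w'$ with
$\dist(w,w')\leq\eps$.

\begin{theorem}\label{main}
Let $-1<\Delta<1$, let $I$ be admissible, and let $t$ be an ordered solution of
(\ref{bethe}) at $\theta=0$. Assume that one of the following holds, and define
$Q$ accordingly.
\begin{itemize}
\item[1)] $\Delta\leq0$. Then $Q=N/\delta$, with $\delta$ as in (\ref{delta}).
\item[2)] $\Delta>0$, $M=N/2$ and $I_a=a-\frac{M+1}2$. Then $Q=N$.
\item[3)] $\Delta>0$, $y_1\geq L$ and $y_M\leq N-L$, where $L=L(\gamma)$. Then
$Q=2^\ell N$, where $\ell$ is the largest size of an $L$-block.
\end{itemize}
Then $W(t,0)$ is a nonzero eigenvector of $H$. For $0<\eps<1/2$ it is prepared
with accuracy $\eps$ by a circuit of size at most
$$
Q^C\,\eps^{-1}\log^2(1/\eps).
$$
Given the digits of $\gamma$ and $t$, the circuit can be computed classically
in time polynomial in $Q$ and $1/\eps$.
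\end{theorem}

{\em Proof.} Use the $\delta$-blocks, the $\frac12$-blocks or the $L$-blocks,
according to the case. Number them $0,1,\ldots$ from left to right, and let
$v_j$ be the number of the block containing $j$. By Propositions \ref{neg},
\ref{half} and \ref{pos}, there is $\Gamma\leq Q^C$ such that all ordered
solutions at $\theta=\tau v$, $\tau\geq0$, are $\Gamma$-stable.

By Lemma \ref{stable}, these solutions have $G\geq1/\Gamma$ and are bounded for
bounded $\tau$. Their roots cannot collide, since $|z'|\leq CN$ and
$z(t_{a+1})-z(t_a)\geq1$. By the implicit function theorem, $t$ extends to a
continuous family of ordered solutions for all $\tau\geq0$. By (\ref{gaudin}),
$\|W\|^2\geq\Gamma^{-M}$ along this family. In particular $W(t,0)\neq0$.

Take $D=\lceil C(N^2+N\log\Gamma+\log(1/\eps))\rceil$ with $C$ large. At
$\theta=Dv$, each root lies within $C\log(N\Gamma)\leq D/4$ of the position of
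a block. By Lemma \ref{factor} and the lower bound for $\|W\|$,
$$
\dist\Bigl(W(t(Dv),Dv),\ \bigotimes_kW^{(k)}\Bigr)\leq\eps/3 .
$$
Any state of $\ell$ neighbouring qubits is prepared exactly by $C^\ell$ gates.
In cases 1) and 2) the blocks have at most two sites. So in all cases the
tensor product is prepared by $Q^C$ gates.

Now choose $1/\kappa=\lceil3CD(N\Gamma)^{34}/\eps\rceil$, with the constant of
Theorem \ref{adiabatic}, and apply $U^{-1}$ to this product state. By that
theorem, the result is within $2\eps/3$ of $W(t,0)$. The operator $U^{-1}$
consists of at most $2DN^3/\kappa$ gates, which gives the bound on the size.

The gates of $U^{-1}$ are explicit. To compute $t(Dv)$, follow the family by
Newton's method. By the contraction estimate in the proof of Theorem
\ref{adiabatic}, steps of length $cN^{-4}\Gamma^{-2}$ in $\tau$ suffice. A
component of $W^{(k)}$ is computed in $C^{|\Lambda_k|}$ operations, by
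recursion over the set of roots already placed. The norms of the $W^{(k)}$ are
at most $e^{CN^2}$, and their product is at least $\frac12\Gamma^{-M/2}$. So
polynomially many digits keep the rounding error below $\eps/3$. \fin

\subsection{The states with polynomial cost}

The ground state of $H$ lies in the sector $M=N/2$ (\cite{AL}). It is the Bethe
vector of an ordered solution with $I_a=a-\frac{M+1}2$ (\cite{YY}). For these
quantum numbers $\delta=1/2$. So $Q\leq2N$ for the ground state, for every
$-1<\Delta<1$. We now turn to excited states.

\begin{corollary}
For every algebraic $\Delta\in(-1,0]$, and for almost every $\Delta\in(-1,0]$,
all Bethe states of $H$ with distinct real roots are prepared with accuracy
$\eps$ by circuits of size $N^C\eps^{-1}\log^2(1/\eps)$.
\end{corollary}

{\em Proof.} By Lemma \ref{exist}, we are in case 1). By (\ref{ya}), the
positive numbers $m_1y_1$ and $m_1(N-y_M)$ belong to
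$\ZZ-(N-2M+2)\gamma/2\pi$. So $\delta\geq N^{-C}$, provided that every nonzero
number $k\gamma-2\pi l$, with $k,l\in\ZZ$ and $k\geq2$, has modulus at least
$k^{-C}$. This holds for almost all $\gamma$ by the Borel--Cantelli lemma. If
$e^{i\gamma}$ is algebraic, it is Baker's bound for a nonzero linear form in
$\log e^{i\gamma}$ and $\log(-1)$ (\cite{Ba}, Theorem 3.1). \fin

\begin{corollary}\label{cor+}
Let $0<\Delta<1$ and $M\leq\alpha N$, where $\alpha<1/2$ is fixed. Consider the
sequences $I$ with $y_1\geq L$ and $y_M\leq N-L$, where $L=L(\gamma)$. For all
but a fraction $1/N$ of them, the Bethe vector of every ordered solution is
prepared with accuracy $\eps$ by a circuit of size
$N^C\eps^{-1}\log^2(1/\eps)$. Here $C$ depends on $\gamma$ and $\alpha$.
\end{corollary}

{\em Proof.} We may assume that $N$ is large. By (\ref{ya}), the sequences in
question are the $M$-element subsets of a set of $N'$ consecutive values, where
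$N'-M=m_1(N-2M)+O(1)\geq cN$. Choose one uniformly at random. A given run of
$2L+1$ values is unoccupied with probability at least $c$, even after
conditioning on the occupation of $O(\log N)$ other values. So with probability
at least $1-1/N$, every interval of $C\log N$ values contains an unoccupied run
of length $2L+1$.

Let $n<n'$ be consecutive $L$-cuts with $n'-n>1$, and let $y_a,\ldots,y_b$ be
the numbers (\ref{ya}) lying between them. Then $y_a<n+L+1$ and $y_b>n'-L-1$.
Consecutive ones differ by less than $2L+1$, since otherwise there would be
another cut. As $m_1<1$ and $m_2>0$, the same is true of $I_a,\ldots,I_b$.
Hence $I_b-I_a\leq C\log N$. Since $y_b-y_a\leq2(I_b-I_a)$, we get
$\ell\leq C\log N$, and case 3) applies with $Q\leq N^C$. \fin

{\bf Remark.} The restrictions for $\Delta>0$ come only from Section 5; Theorem
\ref{adiabatic} applies to any real family with a polynomial lower bound for
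$G$. For string solutions there is a further difficulty. The differences
$t_a-t_b$ may be exponentially close to $\pm\eta$, and then our estimate of the
coefficients $\chi_k$ fails. We leave these cases open.

\end{document}
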